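# Local Roughness of Cracks in Arbitrarily Large Beam Lattices with Strong Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasistatic fracture of a two-dimensional beam lattice, with one random threshold $t=r^D$ per beam, is treated analytically at fixed strong disorder in the limit of infinite size. We prove that, outside a sparse exceptional set, the crack cuts only beams from the weakest fraction $\frac12+|D|^{-1+o(1)}$. Up to the corresponding percolation length $\xi$, the local roughness exponent of the crack curve is exactly $1$. Well below $\xi$ the curve follows the minimal spanning tree of the thresholds, whatever the elastic constants. One has $\xi\ge|D|^{1-o(1)}$, and $\xi=|D|^{4/3-o(1)}$ with the standard percolation exponent.

---

The shape of a crack records a competition between material disorder and stress concentration. Lattice models have long been used to study it, usually through the law $W\sim L^\zeta$ for the width of the crack in a sample of size $L$ [1]. The random fuse network gives $\zeta=0.70(7)$ [2], near the value $2/3$ of minimum energy paths. For square lattices of elastic beams, Skjetne, Helle and Hansen [3] found $\zeta=0.86(3)$ and suggested that this value is universal at strong disorder. Nukala *et al.* [4] later obtained $0.64(2)$, both locally and globally, for triangular beam lattices with uniform thresholds.

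More is known when the disorder is infinite, since breakdown then reduces to percolation [5]. Moreira *et al.* [6] identified the fuse crack in this limit with a path of the minimal spanning tree, of measured dimension $1.22(1)$. Their data collapse indicated that this geometry persists up to a length growing as the power $1/0.9$ of the disorder. Optimal paths show a similar crossover [7]. Recent simulations find lengths growing as the power $4/3$ near crack tips [8,9].

The mapping onto percolation, however, sends the disorder to infinity at fixed $L$. For the opposite order of limits, Shekhawat, Zapperi and Sethna [10] argued that percolation always gives way to nucleation. The crack is then driven by its own stress concentration through almost intact material, and it is not evident that any percolation geometry survives. We know of no proof that it does, for fuses or for beams.

This Letter gives such a proof, and with it an exact roughness exponent for the beam model. The argument uses the equilibrium of small regions and never refers to the applied load, which is why it holds for arbitrarily large $L$.

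The model [3,11] is an $L\times L$ square lattice of unit beams, gripped along the top and bottom rows and free at the sides. A beam carries an axial force $S$, a shear force $V$ and two end moments, the larger of which has modulus $|M|$. Equilibrium of the beam gives $|V|\le2|M|$, and forces and moments balance at every free node. The load is raised until

$$\left(\frac{S}{t_S}\right)^2+\frac{|M|}{t_M}=1 \tag{1}$$

for one beam, the left side being at most $1$ for all others. That beam is removed and the step is repeated.

Each beam receives an independent number $r$, uniform on $[0,1]$, and the strength $t=r^D$, with $D$ of either sign. We assume that $t_S$ and $t_M$ both lie in $[t/\kappa,\kappa t]$ for a fixed $\kappa\ge1$. The case $\kappa=1$ has one number setting both thresholds. The *rank* of a beam is $u=r$ for $D>0$ and $u=1-r$ for $D<0$. Ranks are uniform, and in both cases

$$t(u')\ge e^{|D|(u'-u)}\,t(u),\qquad u'\ge u. \tag{2}$$

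The cell centres form a rectangle $\Lambda$ of the dual lattice. Each of its *bonds* crosses one beam and inherits its rank. The *crack* is a self-avoiding path of broken bonds from the left side of $\Lambda$ to the right side, and a *piece* is a subpath of it. We continue the ranks independently outside the sample and write $O_q$ for the set of bonds of rank at most $q$.

Distances are in the maximum norm, and $B(e,n)$ is the square of radius $n$ around the bond $e$. Rounding lengths to integers only affects constants and is left implicit. The positive constants $c,C$ do not depend on $D$ or $L$.

Let $\pi(m,n)$ be the probability, in critical bond percolation on the plane, that two distinct clusters of the annulus with radii $m<n$ cross it. This is the four-arm probability. Put $\pi(n)=\pi(1,n)$ and define the correlation length at distance $\Delta$ from criticality by

$$\xi(\Delta)=\min\{n:\ \Delta n^2\pi(n)\ge1\}. \tag{3}$$

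Fix $\theta\in(0,1)$, as small as desired, and set

$$g=|D|^{\theta/8},\quad \varepsilon=\frac{g^4}{|D|},\quad \delta=\frac{g^8}{|D|}=|D|^{\theta-1},\quad \xi=\xi(\delta),\quad R=g^2\xi. \tag{4}$$

It follows from Eq. (5) below that $\xi\ge c|D|^{1-\theta}$. The value $\pi(n)=n^{-5/4+o(1)}$, proved for triangular site percolation [12], gives $\xi=|D|^{(4/3)(1-\theta)+o(1)}$. None of the theorems assumes this value. In all of them, how large $|D|$ must be is independent of $L$ and of the elastic constants.

**Theorem 1.** *Let $\gamma>0$. For large $|D|$ and every $L\ge10R$ there is a random set $E$ of bonds with the following properties. The event $e\in E$ depends only on the ranks in $B(e,R)$ and has probability at most $|D|^{-\gamma}$. Every crack bond outside $E$, and farther than $R$ from both ends of the crack, has rank at most $\frac12+\delta$.*

The level $\frac12$ cannot be lowered, since $O_q$ has no long paths for $q<\frac12$. To describe the geometry, tile the plane with *boxes* $Q$ of side $s$, and let $kQ$ be the concentric square $k$ times as wide.

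**Theorem 2.** *Let $s=s(D)$ satisfy $s\to\infty$ and $s/\xi\to0$ as $|D|\to\infty$. Fix $\eta\in(0,1)$ and a large enough $|D|$. With probability tending to $1$ as $L\to\infty$, all but a fraction $\eta$ of the boxes $Q$ visited by the crack have this property: every piece in $3Q$ is within Hausdorff distance $\eta s$ of a path of the minimal spanning tree of the ranks in $5Q\cap\Lambda$.*

Next, let $h(x)$ be the height of any crack point in column $x$, chosen by any rule. The global width $W$ is the root mean square deviation of $h$ from its best straight line. The squared local width $w(\ell)^2$ is the variance of $h$ over $\ell$ consecutive columns, averaged over all such windows.

**Theorem 3.** *For $\eta>0$ there are $c_\eta>0$ and $s_0$, independent of $D$, such that for large $|D|$ the following hold with probability tending to $1$ as $L\to\infty$.*

*(a) Let $s_0\le s\le\xi$. In all but a fraction $\eta$ of the boxes $Q$ visited by the crack, no piece in $3Q$ of diameter at least $s$ fits into a straight strip of width $c_\eta s$.*

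*(b) $W\ge c\,\xi$, and $w(\ell)\ge c\,\ell$ for $s_0\le\ell\le\xi$.*

Typical pieces of diameter $s$ thus have transverse width between $c_\eta s$ and $\sqrt2\,s$, over a range of scales that diverges with $|D|$. In this sense the local roughness exponent is exactly $1$.

We begin the proofs with the only step that involves mechanics.

**Lemma 1.** *Let $|D|$ be large, let $Z$ be a circuit in $\Lambda$ of diameter $n\le R$, and let $0<q<1$. Suppose that $Z$ has bonds of rank above $q$ and that all of them break during the process. Then one of them has rank in $(q,q+\varepsilon]$.*

*Proof.* Let $e$ be the last of these bonds to break, and consider that instant. The nodes enclosed by $Z$ are free, so the part of the lattice inside $Z$ is in equilibrium under the intact beams crossing $Z$. There are at most $4n^2$ of these. Apart from $e$ they have rank at most $q$. By Eq. (1), each transmits at its midpoint a force of at most $3\kappa t(q)$ and a moment of at most $\kappa t(q)$.

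Force balance bounds the force in $e$ by $12\kappa n^2t(q)$. Lever arms are at most $2n$, so moment balance bounds its midpoint moment by $28\kappa n^3t(q)$. Hence $|S|$ and $|M|$ in $e$ are at most $40\kappa n^3t(q)$.

One of the two terms in Eq. (1) is at least $\frac12$ for $e$, so $t(u_e)\le80\kappa^2n^3t(q)$. By Eq. (2), $u_e-q\le\ln(80\kappa^2n^3)/|D|$. This is below $\varepsilon$, because $R$ is at most a power of $|D|$ by Eq. (5). ∎

The lemma does not by itself exclude strong beams from the crack. A beam can be broken by the load of a slightly weaker one that breaks later, and this can be repeated, so that the tolerance $\varepsilon$ accumulates. We will show that such a chain needs many pivotal bonds close together, and that these are rarely available.

We use the following standard facts about bond percolation on the square lattice [13–15]. For some $\alpha>0$,

$$c\,\frac{\pi(n)}{\pi(m)}\le\pi(m,n)\le C\,\frac{\pi(n)}{\pi(m)},\qquad \pi(m,n)\ge c\left(\frac mn\right)^{2-\alpha},\qquad \pi(n)\le\frac Cn. \tag{5}$$

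Consequently $c/\Delta\le\xi(\Delta)\le C\Delta^{-1/\alpha}$ and $\xi(\Delta/2)\le C\xi(\Delta)$. Also,

$$\sum_{d\le n}d\,\pi(d)\le Cn^2\pi(n),\qquad \Delta n^2\pi(n)\le C\left(\frac{n}{\xi(\Delta)}\right)^{\alpha}\ \text{ for } n\le\xi(\Delta). \tag{6}$$

Furthermore:

- **(P1)** A rectangle of fixed shape and width $n$ has a long crossing in $O_{1/2+\Delta}$, except with probability $Ce^{-cn/\xi(\Delta)}$. The same bound holds for the probability that a square of side $n$ meets a cluster of $O_{1/2-\Delta}$ of diameter at least $n$.
- **(P2)** For $n\le\xi(\Delta)$, an annulus with radii $n$ and $3n$ contains, with probability at least $c$, a ring of beams of rank above $\frac12+\Delta$ surrounding its centre.
- **(P3)** At criticality, three alternating arms cross a half-plane annulus with radii $m<n$ with probability at most $C(m/n)^2$.

Given a *window* of ranks $(a,b]$, call a bond *undecided* if its rank lies in the window. Call a configuration $\omega$ *admissible* if $O_a\subset\omega\subset O_b$. Let $A(e;m,n)$ be the event that, for some admissible $\omega$, two distinct clusters of $\Lambda\cap B(e,n)\setminus B(e,m)$ cross this annulus. The event is sure if $n\le m$. An undecided bond $e$ is *$n$-pivotal* if $A(e;1,n)$ occurs.

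In the next two lemmas the window lies within $[\frac12-\Delta,\frac12+\Delta]$, and $n\le\xi(\Delta)\le L/10$. The first is a known type of stability estimate [13,16,17]. We adapt the argument of Ref. [17] so as to include the boundary.

**Lemma 2.** $\ \mathbb P[A(e;m,n)]\le C\pi(m,n)$.

*Proof.* Take first $\Delta=0$, and let $e$ be at distance $d$ from the boundary of $\Lambda$. The event requires four arms up to radius $d$, and three half-plane arms beyond a multiple of $\max(d,m)$. By (P3) and Eq. (5) its probability is at most $C\pi(m,n)$.

For general $\Delta$ we may take the full window. Let $K(\Delta)$ be the largest ratio $\mathbb P[A(e;m,n)]/\pi(m,n)$ over all $e$ and all $m<n\le N$. Suppose that $\omega$ realizes $A(e;m,n)$.

The probability that $O_{1/2}$ has two crossing clusters between radii $4m$ and $n/4$ is at most $C\pi(m,n)$. If it does not, reset the bonds of $\omega$ in that smaller annulus, one at a time, to their states in $O_{1/2}$. At some step an undecided bond $f$, at a distance $d$ from $e$, destroys the two crossings. Without $f$, its ends lie in different clusters that both leave $B(f,d/4)$, for otherwise $f$ could not change the number of crossing clusters.

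Thus $A(e;m,d/2)$, $A(f;1,d/4)$ and $A(e;2d,n)$ occur. These events and the rank of $f$ are independent. Summing over $f$ with Eqs. (5) and (6) gives

$$K\le C_1+C_1K^3\,\Delta N^2\pi(N).$$

The same inequality holds for every smaller $\Delta$. Since $K$ is continuous in $\Delta$ and $K(0)\le C_1$, it cannot reach $2C_1$ while $8C_1^3\Delta N^2\pi(N)<1$. By Eq. (6) this covers $N=c\,\xi(\Delta)$. Shrinking the outer radius by a constant factor extends the bound to $n\le\xi(\Delta)$. ∎

The counting in the following proof goes back to work on the volume of critical clusters [18].

**Lemma 3.** *The number of $n$-pivotal bonds in a square of side $n$ has $k$-th moment at most $C_k$, for every $k$.*

*Proof.* Join $k$ distinct bonds of the square by a shortest spanning tree. Let $d_1\le\dots\le d_{k-1}$ be the lengths of its links, raised to $1$ if smaller, and put $d_0=1$, $d_k=n$. The $i$ shortest links divide the bonds into $k-i$ groups, of diameter at most $kd_i$.

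If $4kd_i<d_{i+1}/4$, these groups are at least $d_{i+1}$ apart, and we draw an annulus with those two radii around one bond of each. Its points lie at distances between $2kd_i$ and $d_{i+1}/4$ from the set of chosen bonds. All the annuli are therefore disjoint and avoid those bonds. By Lemma 2 and Eq. (5), the $k$ bonds are all $n$-pivotal with probability at most

$$C_k\Delta^k\prod_{i=0}^{k-1}\left[\frac{\pi(d_{i+1})}{\pi(d_i)}\right]^{k-i}\le C_k\Delta^k\,\pi(d_1)\cdots\pi(d_{k-1})\,\pi(n).$$

Sum over the shape of the tree, the position of one bond and the vector of each link. By Eq. (6), the $k$-th factorial moment is at most $C_k[\Delta n^2\pi(n)]^k\le C_k$. ∎

*Proof of Theorem 1.* We lower the bound on the ranks in stages. Put

$$\Delta_j=2^{-j-1},\qquad q_j=\tfrac12+\Delta_j,\qquad \xi_j=\xi(\Delta_j),\qquad R_j=g\xi_j,$$

and let $J$ be the first index with $\Delta_J\le\delta$. Stage $j<J$ uses the window $(q_{j+2},q_j]$. A bond $e$ is *good* at this stage if two conditions hold.

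1. Some connected subset of $O_{q_{j+2}}$ in $\Lambda\cap B(e,R_j)$ meets every path of $\Lambda$ from $e$ to the outside of $B(e,R_j)$.
2. Fewer than $g^3$ bonds $f\in B(e,R_j)$ are $n_f$-pivotal, where $n_f=\min(|f-e|/4,\ \xi_j)$.

At most two sides of $\Lambda$ come near $e$. One of the three dyadic annuli between radii $R_j/8$ and $R_j$ is therefore not cut lengthwise by a side. Long crossings of at most four rectangles in it give the set required in condition 1. By (P1), this condition fails with probability at most $Ce^{-cg}$.

For condition 2, sort the bonds $f$ by the dyadic scale of $n_f$. Each scale below $\xi_j$ is covered by $O(1)$ squares of that size, and the scale $\xi_j$ by $O(g^2)$ squares. By Lemma 3 the count has $L^k$ norm at most $C_k(\ln\xi+g^2)\le C_kg^2$. Markov's inequality bounds the probability of failure by $C_kg^{-k}$.

The main step is the following claim. *Let $e$ be a crack bond that is good at stage $j$, with both ends of the crack outside $B(e,R_j)$. If all crack bonds in $B(e,R_j)$ have rank at most $q_j$, then $u_e\le q_{j+1}$.*

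Suppose that $u_e>q_{j+1}$. Follow the crack from $e$ in both directions until it meets the set of condition 1. This gives a piece $\sigma\subset B(e,R_j)$. Take any interval $(q,q+\varepsilon]\subset(q_{j+2},q_{j+1}]$, and contract each cluster of $O_q\cap\Lambda\cap B(e,2R_j)$ to a point.

The two ends of $\sigma$ lie in the same cluster. Its bonds of rank above $q$ thus form a closed walk without repeated bonds, and so $e$ lies on a cycle of such bonds that visits no cluster twice. Completing this cycle by paths inside the clusters gives a circuit $Z$ in $\Lambda$.

Every bond of $Z$ with rank above $q$ belongs to $\sigma$ and is broken. By Lemma 1, one of them, $f$, has rank in $(q,q+\varepsilon]$. In particular $f\ne e$.

Now consider $\omega=O_q\cup(Z\setminus\{e,f\})$ in $\Lambda\cap B(e,2R_j)$. It is admissible, since the crack bonds in $B(e,R_j)$ have rank at most $q_j$. Removing $e$ and $f$ splits the cycle into two arcs with no cluster in common. The two ends of $f$ therefore lie in different clusters of $\omega$, each containing an end of $e$. Hence $f$ is $n_f$-pivotal.

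Since $\Delta_{j+2}>\delta/4$, the interval $(q_{j+2},q_{j+1}]$ holds at least $\lfloor g^4/4\rfloor\ge g^3$ disjoint intervals of length $\varepsilon$. Each supplies a different $f$. This contradicts condition 2 and proves the claim.

Put $e$ in $E$ if some bond of $B(e,R/2)$ fails to be good at some stage. This depends only on the ranks in $B(e,R)$. Its probability is at most $CJR^2(e^{-cg}+C_kg^{-k})$, which is below $|D|^{-\gamma}$ for a large enough $k$.

Finally, let $e\notin E$ be farther than $R$ from both ends of the crack. All ranks are at most $q_0=1$. By the claim and induction, the crack bonds within distance $R/2-\sum_{i<j}R_i$ of $e$ have rank at most $q_j$. Since $\sum_{i<J}R_i\le Cg\xi\ln|D|<R/4$, we reach $j=J$. ∎

The crack chooses its own route and might favour atypical regions. A lattice-animal estimate of a standard kind [19] rules this out.

**Lemma 4.** *Suppose that each box $Q$ is declared bad by an event of probability at most $p$ that depends only on the ranks in $kQ$. With probability tending to $1$ as $L\to\infty$, every connected set of $N\ge L/2s$ boxes that meets $\Lambda$ contains at most $Ck^2\sqrt p\,N$ bad boxes.*

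*Proof.* Group the boxes into square blocks with $j=\lceil p^{-1/2}\rceil$ boxes to a side. Walking around a spanning tree of the given set shows that it lies in a connected family of $N'=\lceil CN/j\rceil$ blocks. There are at most $L^2C^{N'}$ such families.

Split the boxes into $(k+1)^2$ classes within which the events are independent. For one class and one family, the number $X$ of bad boxes satisfies $\mathbb E\,e^X\le e^{(e-1)j^2pN'}\le e^{7N'}$. For a large constant $C'$, the probability that $X>C'N'$ for some class, family and $N$ is thus at most $Ck^2L^2e^{-cL/(sj)}$. Otherwise there are at most $(k+1)^2C'N'$ bad boxes. ∎

For $s\le\xi$, call $Q$ *clean* if $7Q$ contains no bond of $E$ and is farther than $R$ from both ends of the crack. In a clean box, all crack bonds in $7Q$ have rank at most $\frac12+\delta$. Apply Lemma 4 with $k\le CR$, $p\le CR^2|D|^{-\gamma}$ and $\gamma$ large. The two ends spoil only a number of boxes independent of $L$. For large $|D|$, the unclean boxes therefore make up an arbitrarily small fraction of every connected set in Lemma 4.

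The next proof uses an idea of Garban, Pete and Schramm [20]: the large-scale shape of the minimal spanning tree is decided by a few pivotal bonds.

*Proof of Theorem 2.* Put $n=\eta s/10$. For a large constant $\lambda$, let $s'=s/\lambda$ and $\Delta=1/[s'^2\pi(s')]$, so that $\xi(\Delta)$ is of order $s'$. Use the window $(a,b]=(\frac12-\Delta,\frac12+\Delta]$. By Eq. (6), $\delta/\Delta\to0$, and hence $\varepsilon/\Delta\to0$.

Call $Q$ *regular* if two conditions hold. First, the clusters of $O_a$ in $\Lambda$ that meet $5Q$ have diameter at most $n/10$. Second, the ranks of any two $(n/3)$-pivotal bonds in $5Q$ differ by more than $\varepsilon$. Regularity depends only on the ranks in $7Q$.

By (P1), the first condition fails with arbitrarily small probability if $\lambda$ is large. By Lemma 3, the number of $(n/3)$-pivotal bonds in $5Q$ has second moment at most $C(\eta,\lambda)$. Given $O_a$ and $O_b$, their ranks are independent and uniform in the window. The second condition therefore fails with probability at most $C(\eta,\lambda)\,\varepsilon/\Delta\to0$. By Lemma 4, it suffices to treat a box that is clean and regular.

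Let $H$ be the multigraph whose vertices are the clusters of $O_a$ in $\Lambda$ and whose edges are the undecided bonds. Call a bond *$m$-essential* if it lies on a self-avoiding path of $H$ whose two end clusters are at distance at least $m$ from it. Opening the other bonds of the path shows that such a bond is $m$-pivotal. We claim:

$(*)$ *If a cycle of $H$ has all its bonds in $5Q$, and one of them is $n$-essential, then its bond of highest rank never breaks.*

Let $e$ be the essential bond, $\Pi$ its path, and $f$ another bond of the cycle. Suppose first that $|f-e|\le n/2$. The first and last vertices of $\Pi$ on the cycle are distinct. Replacing the part of $\Pi$ between them by the arc that contains $f$ shows that $f$ is $(n/2)$-essential. If instead $|f-e|>n/2$, deleting $e$ from the cycle gives a path showing that $f$ is $(n/3)$-essential.

All ranks on the cycle therefore differ by more than $\varepsilon$. The cycle has at least two bonds, since $e$ is not a loop. Complete it to a circuit through the clusters, and apply Lemma 1 with $q$ the second highest rank. This proves $(*)$.

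Given a piece $\sigma\subset3Q$, extend it along the crack to a piece $\sigma'\subset5Q$ with both ends on the boundary of $5Q$. Its ranks are at most $\frac12+\delta\le b$, so it projects to a walk in $H$ without repeated edges.

Any part of $\sigma'$ that starts at a point $x$ and returns to the cluster of $x$ stays within $4n$ of $x$. Otherwise its projection would contain a self-avoiding path from that cluster to a cluster reaching beyond distance $4n$. Successive bonds of this path are within $n/5$ of each other, so one of them lies between $3n/2$ and $2n$ from $x$. That bond is $n$-essential. It also lies on a cycle of the closed walk, all of whose bonds are broken, contrary to $(*)$.

Erasing loops in $H$ now splits $\sigma'$ as $\sigma_0f_1\sigma_1\cdots f_k\sigma_k$. The bonds $f_i$ form a self-avoiding path of $H$, and each $\sigma_i$ has diameter at most $8n$. Every $f_i$ on $\sigma$ is $n$-essential, because the end clusters of the path touch the boundary of $5Q$.

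Each such $f_i$ belongs to the minimal spanning tree of $5Q\cap\Lambda$. If it did not, it would be the highest bond of a circuit in $5Q$, and hence of a cycle of $H$, contrary to $(*)$. The tree also spans every cluster of $O_a$ contained in $5Q$. Joining the $f_i$ on $\sigma$ inside their clusters gives a tree path within Hausdorff distance $10n=\eta s$ of $\sigma$. If no $f_i$ lies on $\sigma$, a single vertex suffices. ∎

*Proof of Theorem 3.* Let $m=s/\mu$ with $\mu$ a large constant, and take $s_0=10\mu$. There are $O(\mu^4)$ segments near $5Q$ with ends on a grid of mesh $m$ and length at least $s/4$. Along each, mark points $20m$ apart. By (P2), each marked point is independently surrounded, with probability at least $c$, by a ring of beams of rank above $\frac12+\delta$ between radii $3m$ and $9m$.

Call $Q$ *obstructed* if on every such segment at least a fraction $c/2$ of the marked points are surrounded. This depends only on the ranks in $7Q$ and has probability at least $1-C\mu^4e^{-c\mu}$. By Lemma 4, for large $\mu$ all but a fraction $\eta$ of the boxes in any long connected set are clean and obstructed.

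In such a box the crack cannot cross any of the rings. Every segment lies within $m$ of a grid segment, so we obtain:

$(**)$ *Every segment in $5Q$ of length at least $s/2$ has a fixed positive fraction of its length, in intervals of length at least $m$, at distance at least $m$ from the crack.*

A piece of diameter at least $s$ inside a strip of width $m/2$ would pass within $m/2$ of every point of such a segment. This contradicts $(**)$ and proves (a).

For (b), fix a small $\eta$, and take first $s=\xi$. Since $0\le h\le L$, the best straight line has slope at most $2$ in modulus. Over the width of the sample it meets a connected set of at most $CL/s$ boxes. Cut it into segments of horizontal length $s/2$. At least half of them start in a clean obstructed box. By $(**)$, $h$ deviates from the line by at least $m$ in a positive fraction of all columns. Thus $W\ge c\xi$.

Now take $s=\ell$. We may assume that $w(\ell)\le\ell$. Choose windows with starting points spaced $\ell/2$ apart, with an offset for which their mean variance is at most $w(\ell)^2$. Consecutive windows overlap by half, so their mean heights differ by at most $\sqrt2$ times the sum of their standard deviations.

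The polygon through the points (start of window, mean height) therefore has length at most $CL$, and it meets a connected set of at most $CL/\ell$ boxes. At least half of these points lie in clean obstructed boxes. Applying $(**)$ to the horizontal segment at the mean height shows that each corresponding window has variance at least $cm^2$. Thus $w(\ell)\ge c\ell$. ∎

The proofs use the breaking process only through Lemma 1, which holds in two other settings. For the square fuse network it follows from Kirchhoff's law on $Z$. For the left–right path $\Gamma$ minimizing $\sum t$, regard the bonds of $\Gamma$ as broken. The symmetric difference of $\Gamma$ and $Z$ contains a competing path, so each bond of $Z$ with rank above $q$ has $t\le4n^2t(q)$. All three theorems therefore apply to vector fracture, scalar fracture and the minimum energy surface alike.

This bears directly on the numerical work. Reference [3] distinguished the beam crack from the minimum energy surface by its exponent. Well below $\xi$, both follow branches of the same tree. A self-affine regime with $\zeta=0.86$ or $0.64$, in which pieces become more slender as they grow, cannot take over below $\xi$. If a law $w(\ell)\simeq w_0\ell^\zeta$ with $\zeta<1$ holds down to $\ell=\xi$, its amplitude must diverge with the disorder, since $w_0\ge c\,\xi^{1-\zeta}$. With the standard four-arm exponent, the tree geometry extends at least to $|D|^{4/3-o(1)}$. This exceeds the crossover length fitted in Ref. [6] and has the exponent measured in Refs. [8,9].

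The results have three limits. They are asymptotic in $|D|$, and we have not shown that they cover the values $|D|\le4$ simulated in Ref. [3]. They require the two thresholds of a beam to be comparable, which excludes independently drawn axial and bending thresholds. They also give no upper bound on $W$, so the exponent on scales far above $\xi$ remains open.

In summary, the percolation geometry of infinite disorder survives the thermodynamic limit at fixed, large, finite disorder. However large the sample, the crack has local roughness exponent exactly $1$ up to the length $\xi$, and well below $\xi$ it follows a tree determined by the order of the thresholds alone.

---

[1] M. J. Alava, P. K. V. V. Nukala and S. Zapperi, Adv. Phys. **55**, 349 (2006).

[2] A. Hansen, E. L. Hinrichsen and S. Roux, Phys. Rev. Lett. **66**, 2476 (1991).

[3] B. Skjetne, T. Helle and A. Hansen, Phys. Rev. Lett. **87**, 125503 (2001); arXiv:cond-mat/0012344.

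[4] P. K. V. V. Nukala, S. Zapperi, M. J. Alava and S. Šimunović, arXiv:0804.2235.

[5] S. Roux, A. Hansen, H. Herrmann and E. Guyon, J. Stat. Phys. **52**, 237 (1988).

[6] A. A. Moreira, C. L. N. Oliveira, A. Hansen, N. A. M. Araújo, H. J. Herrmann and J. S. Andrade Jr., Phys. Rev. Lett. **109**, 255701 (2012); arXiv:1206.1233.

[7] M. Cieplak, A. Maritan and J. R. Banavar, Phys. Rev. Lett. **72**, 2320 (1994); M. Porto, N. Schwartz, S. Havlin and A. Bunde, Phys. Rev. E **60**, R2448 (1999).

[8] W. Liu, H. Duan and J. Lu, Phys. Rev. Lett. **136**, 096102 (2026).

[9] M. Chouzouris and M. A. Dias, arXiv:2611.27581.

[10] A. Shekhawat, S. Zapperi and J. P. Sethna, Phys. Rev. Lett. **110**, 185505 (2013).

[11] H. J. Herrmann, A. Hansen and S. Roux, Phys. Rev. B **39**, 637 (1989).

[12] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[13] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

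[14] P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[15] C. Garban and J. E. Steif, *Noise Sensitivity of Boolean Functions and Percolation* (Cambridge University Press, 2015); J. van den Berg and P. Nolin, arXiv:2008.01606.

[16] M. Damron, A. Sapozhnikov and B. Vágvölgyi, Ann. Probab. **37**, 2297 (2009).

[17] C. Garban, G. Pete and O. Schramm, J. Eur. Math. Soc. **20**, 1195 (2018).

[18] B. G. Nguyen, J. Stat. Phys. **50**, 715 (1988); D. Kiss, Electron. Commun. Probab. **19**, no. 32 (2014).

[19] J. B. Martin, Stochastic Process. Appl. **98**, 43 (2002).

[20] C. Garban, G. Pete and O. Schramm, Ann. Probab. **46**, 3501 (2018).
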